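\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Po}{\mathcal P}
\newcommand{\Hp}{\mathcal H^r_p(\mathcal X)}
\newcommand{\Hs}{\mathcal H^r_*(\mathcal X)}
\newcommand{\cc}{\mathbf c}

\begin{document}

\title[Hardy-type eigenfunctions on homogeneous trees]{Hardy-type eigenfunctions of the Laplacian on homogeneous trees: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rano showed that the eigenfunctions of the Laplacian on a homogeneous tree which obey Hardy-type bounds are exactly the Poisson transforms of $L^r$ functions, or of measures, on the boundary. We give a short, self-contained proof of his two theorems from a first-order recurrence along geodesic rays. It covers all the parameters in his statements and gives explicit constants which do not depend on the degree of the tree.
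\end{abstract}

\maketitle

\section{Introduction}

A harmonic function on the unit disc has bounded $L^r$ means on the circles about the origin precisely when it is the Poisson integral of an $L^r$ function, or of a measure if $r=1$. On a homogeneous tree $\X$ of degree $q+1$, the boundary theory of harmonic functions goes back to Cartier \cite{C}, and the corresponding Hardy space theorem can be found in \cite{CCS}. Mantero and Zappa \cite{MZ} treated the other eigenvalues $\gamma(z)$ of the Laplacian $\Lap$. They proved that, outside a discrete set of parameters $z$, every eigenfunction is the Poisson transform $\Po_z$ of a martingale on the boundary $\Omega$.

Rano \cite[Theorems 1.2 and 1.3]{R} identified the eigenfunctions whose martingale comes from an $L^r$ function. We state his two results with the constants that our proof supplies. Write $\tau=2\pi/\log q$ and $\delta_p=1/p-1/2$, and let $p'$ be the exponent conjugate to $p$, so that $\delta_{p'}=-\delta_p$. The spaces $\Hp$, $\Hs$ and the function $\cc$ are defined in Section~\ref{prelim}.

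\begin{Theorem}\label{thmA}
Let $z=\alpha+i\delta_{p'}$, where either $1\le p<2$ and $\alpha\in\mathbb R$, or $p=2$ and $\alpha\in(\tau/2)\mathbb Z$. The solutions of $\Lap u=\gamma(z)u$ in $\Hp$ are exactly the transforms $\Po_zF$ of the functions $F\in L^r(\Omega)$ if $1<r\le\infty$, and of the complex measures on $\Omega$ if $r=1$. For $1\le r\le\infty$ and $F\in L^r(\Omega)$,
\[
C_p\|F\|_r\le\|\Po_zF\|_{\Hp}\le\|F\|_r,
\]
where $C_p=\tanh(\delta_p\log2)$ for $p<2$ and $C_2=1$.
\end{Theorem}

The second theorem concerns the interior of the $L^2$-spectrum.

\begin{Theorem}\label{thmB}
Let $z\in\mathbb R\setminus(\tau/2)\mathbb Z$, $1<r<\infty$ and $r^*=\max(r,r')$. The solutions of $\Lap u=\gamma(z)u$ in $\Hs$ are exactly the transforms $\Po_zF$ with $F\in L^r(\Omega)$, and
\[
|\cc(z)|\,\|F\|_r\le\|\Po_zF\|_{\Hs}\le(2r^*-1)\,|\cc(z)|\,\|F\|_r .
\]
\end{Theorem}

Both results have their origin in the theory of symmetric spaces. Theorem~\ref{thmA} is modelled on work of Ben Sa\"{\i}d, Oshima and Shimeno \cite{BOS}. Theorem~\ref{thmB} answers, for trees, a question of Boussejra and Sami \cite{BS}.

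The only earlier proof of these theorems known to us is that of \cite{R}. It combines the Mantero--Zappa theorem with norm estimates for averaging operators on the tree, and then treats the two cases separately. For Theorem~\ref{thmA} it invokes the radial convergence theorem of Kor\'anyi and Picardello \cite{KP}. For Theorem~\ref{thmB} it invokes Doob's maximal inequality and Burkholder's martingale transform inequality. It also establishes an $L^r$ inversion formula for $\Po_z$, from which the lower bound follows by duality.

We work instead with one recurrence,
\[
v_n-\beta v_{n-1}=\kappa F_n .
\]
Here $v_n$ is the normalized restriction of $u$ to the sphere of radius $n$, $(F_n)$ is the boundary martingale, and $\beta,\kappa$ are constants with $\kappa=(1-\beta)\cc(z)$ when $\beta\ne1$. Summing the recurrence and taking a conditional expectation bounds $F_m$ directly in terms of $u$ (Lemma~\ref{average}). This one step gives surjectivity and the lower bound in both theorems. No convergence theorem, inversion formula, maximal function or averaging operator on the tree is needed. The upper bounds come from iterating the same recurrence. For Theorem~\ref{thmB} this produces a martingale transform, which we estimate by a short convexity argument. The only outside results we use are the inequalities of H\"older, Minkowski and Jensen, the Riesz representation theorems, and the symmetry $\phi_z=\phi_{-z}$ of the spherical function.

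Several ingredients are borrowed. The recurrence (Lemma~\ref{recurrence}) is known on more general trees; see Picardello and Woess \cite[Section 3]{PW} and Bux, Hilgert and Weich \cite[Section 4]{BHW}. Averaging over radii appears, in a more elaborate form, in the inversion formula of \cite{R}. Identity \eqref{expansion}, and its use for the upper bound in Theorem~\ref{thmB}, are also in \cite{R}. Lemma~\ref{transform} is Burkholder's inequality \cite{B1} with a non-optimal constant. We prove it by his method of special functions \cite{B2}, with a function modelled on P.~Stein's proof \cite{S} of the M.~Riesz theorem, and we claim no novelty for it. A related elementary argument for the square function is given in \cite{BW}.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{prelim} fixes notation. Section~\ref{pcase} contains the two lemmas common to both theorems and the proof of Theorem~\ref{thmA}. Theorem~\ref{thmB} is proved in Section~\ref{starcase}.

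\medskip
\noindent\textbf{Generalities.} Functions and measures are complex-valued. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\|\mu\|_1$ for the total variation norm of a measure $\mu$.

\section{Preliminaries}\label{prelim}

\subsection{The tree and its boundary}
Each vertex of $\X$ has $q+1$ neighbours, with $q\ge2$. Fix a root $o$, and let $|x|$ be the distance from $o$ to $x$. The boundary $\Omega$ consists of the geodesic rays $\omega=(\omega_0,\omega_1,\dots)$ with $\omega_0=o$. The sectors $E(x)=\{\omega:\omega_{|x|}=x\}$ generate a compact topology on $\Omega$. Let $\nu$ be the Borel probability measure with
\[
\nu(E(x))=\frac1{(q+1)q^{|x|-1}}\qquad(x\ne o).
\]
We identify $F\in L^1(\Omega)$ with the measure $F\,d\nu$. To treat all exponents together, put $\mathcal B^r=L^r(\Omega)$ for $1<r\le\infty$, and let $\mathcal B^1$ be the space of complex measures on $\Omega$.

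Let $\mathcal K_n$ be the space of functions of $\omega$ that depend only on $\omega_n$. For a measure $\mu$, define $\E_n\mu\in\mathcal K_n$ by
\[
\E_n\mu(\omega)=\frac{\mu(E(\omega_n))}{\nu(E(\omega_n))}.
\]
On functions, $\E_n$ is the conditional expectation onto $\mathcal K_n$. We have $\|\E_nF\|_r\le\|F\|_r$ for all $F\in\mathcal B^r$. Put $\Delta_0=\E_0$ and $\Delta_n=\E_n-\E_{n-1}$ for $n\ge1$. A \emph{martingale} is a sequence $F_n\in\mathcal K_n$, $n\ge0$, with $\E_nF_{n+1}=F_n$. For example, $(\E_n\mu)$ is a martingale. The following converse is classical.

\begin{Proposition}\label{riesz}
Let $1\le r\le\infty$, and let $(F_n)$ be a martingale with $M=\sup_n\|F_n\|_r<\infty$. There is a unique $F\in\mathcal B^r$ such that $\E_nF=F_n$ for all $n$, and $\|F\|_r=M$.
\end{Proposition}

\begin{proof}
The rule $G\mapsto\int GF_n\,d\nu$ for $G\in\mathcal K_n$ defines a linear functional on $\bigcup_n\mathcal K_n$, bounded by $M\|G\|_{r'}$. This union is dense in $C(\Omega)$, and in $L^{r'}(\Omega)$ when $r>1$. Hence the functional is represented by a unique $F\in\mathcal B^r$, and $\|F\|_r\le M$. To represent the functional means precisely that $\E_nF=F_n$ for all $n$, which also gives $M\le\|F\|_r$.
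\end{proof}

\subsection{The Laplacian and the Poisson transform}
Set
\[
\Lap u(x)=u(x)-\frac1{q+1}\sum_{y\sim x}u(y),\qquad
\gamma(z)=1-\frac{q^{1/2+iz}+q^{1/2-iz}}{q+1},
\]
where $y\sim x$ means that $y$ is a neighbour of $x$. The Poisson kernel is $P(x,\xi)=q^{2j-|x|}$, where $j$ counts the edges common to the ray $\xi$ and the path from $o$ to $x$. The Poisson transform of a measure is
\[
\Po_z\mu(x)=\int_\Omega P(x,\xi)^{1/2+iz}\,d\mu(\xi).
\]

\subsection{The spherical functions}
The function $\phi_z=\Po_z1$ is the only radial solution of $\Lap u=\gamma(z)u$ with $u(o)=1$ \cite{FTP}. Since $\gamma$ is even, $\phi_z=\phi_{-z}$. Clearly $\phi_z>0$ when $z$ is purely imaginary. We write $\phi_z(n)$ for its value on the sphere $|x|=n$. The Harish-Chandra function is
\begin{equation}\label{cfunction}
\cc(z)=\frac{q^{1/2}}{q+1}\,\frac{q^{1/2+iz}-q^{-1/2-iz}}{q^{iz}-q^{-iz}}
=\frac{q-q^{-2iz}}{(q+1)(1-q^{-2iz})},\qquad z\notin(\tau/2)\mathbb Z.
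\end{equation}

\subsection{The Hardy-type spaces}
For a function $u$ on $\X$, define $u_n\in\mathcal K_n$ by $u_n(\omega)=u(\omega_n)$. Then $\|u_n\|_r$ is the $L^r$ mean of $u$ over the sphere $|x|=n$. (In \cite{R} the same mean is written as an integral over the stabilizer of $o$.) For $1\le p\le2$ and $1\le r\le\infty$, the spaces $\Hp$ and $\Hs$ are defined by the finiteness of the norms
\[
\|u\|_{\Hp}=\sup_{n\ge0}\frac{\|u_n\|_r}{\phi_{i\delta_p}(n)},\qquad
\|u\|_{\Hs}=\sup_{n\ge0}q^{n/2}\|u_n\|_r .
\]

\section{Characterization of the eigenfunctions in \texorpdfstring{$\Hp$}{H(r,p)}}\label{pcase}

We begin with two lemmas that hold for every $z$ with $\Im z\le0$. Put
\[
\beta=q^{-2iz},\qquad\kappa=\frac{q-\beta}{q+1}.
\]
Then $|\beta|\le1$, so $\kappa\ne0$. Given a function $u$ on $\X$, let $v_n=q^{(1/2-iz)n}u_n$, and define $F_n\in\mathcal K_n$ by
\begin{equation}\label{rec}
F_0=v_0,\qquad\kappa F_n=v_n-\beta v_{n-1}\quad(n\ge1).
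\end{equation}
We call $(F_n)$ the \emph{boundary sequence} of $u$. By \eqref{rec}, it determines $u$.

\begin{Lemma}\label{recurrence}
Let $(F_n)$ be the boundary sequence of $u$.
\begin{enumerate}
\item[(a)] $\Lap u=\gamma(z)u$ if and only if $(F_n)$ is a martingale.
\item[(b)] For a measure $\mu$, we have $u=\Po_z\mu$ if and only if $F_n=\E_n\mu$ for all $n$.
\end{enumerate}
In particular, every $\Po_z\mu$ is an eigenfunction with eigenvalue $\gamma(z)$.
\end{Lemma}

\begin{proof}
(a) The eigenvalue equation at $x$ is $\sum_{y\sim x}u(y)=q^{1/2+iz}(1+\beta)u(x)$. On the sphere of radius $n\ge1$ it reads
\[
q\,\E_nu_{n+1}+u_{n-1}=q^{1/2+iz}(1+\beta)u_n .
\]
In terms of the $v_n$, this is $\E_nv_{n+1}+\beta v_{n-1}=(1+\beta)v_n$, or equivalently $\E_nF_{n+1}=F_n$. At the root the equation is $(q+1)\E_0v_1=q(1+\beta)v_0$. This says that $\E_0(v_1-\beta v_0)=\kappa v_0$, or equivalently $\E_0F_1=F_0$.

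(b) Let $u=\Po_z\mu$ and fix $\omega$. Then $v_n(\omega)=\int k_n\,d\mu$ with $k_n(\xi)=q^j\beta^{n-j}$, where $j$ counts the edges common to $\xi$ and the path from $o$ to $\omega_n$. As $k_0=1$, we get $F_0=\E_0\mu$. Let $n\ge1$. Outside $E(\omega_n)$, the number $j$ is the same for $n$ and $n-1$, so $k_n-\beta k_{n-1}=0$. On $E(\omega_n)$,
\[
k_n-\beta k_{n-1}=q^n-\beta q^{n-1}=\frac{\kappa}{\nu(E(\omega_n))}.
\]
Integration against $\mu$ gives $F_n=\E_n\mu$. The converse holds because the boundary sequence determines $u$.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{average}
Let $\Lap u=\gamma(z)u$ and $1\le r\le\infty$. For every $m\ge0$,
\[
|\kappa|\,\|F_m\|_r\le
\begin{cases}
|1-\beta|\,\limsup\limits_{n\to\infty}\|v_n\|_r&\text{if }\beta\ne1,\\[6pt]
\limsup\limits_{n\to\infty}\|v_n\|_r/n&\text{if }\beta=1.
\end{cases}
\]
\end{Lemma}

\begin{proof}
Sum \eqref{rec} over $m<n\le m+N$ and apply $\E_m$. Since $\E_mF_n=F_m$ for $n\ge m$, we obtain
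\[
\kappa F_m=\E_m\bigg(\frac{1-\beta}N\sum_{n=m+1}^{m+N}v_n+\beta\,\frac{v_{m+N}-v_m}N\bigg).
\]
Take norms, use that $\E_m$ is a contraction, and let $N\to\infty$. If $\beta\ne1$, we may assume that $\|v_n\|_r$ is bounded, and then the second term tends to zero. If $\beta=1$, the first term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $z_0=i\Im z=-i\delta_p$. The values of $\beta$ and $\kappa$ at $z_0$ are
\[
\rho=q^{-2\delta_p}=|\beta|,\qquad\kappa_0=\frac{q-\rho}{q+1}\le|\kappa|.
\]
Put $\Phi_n=q^{n/p'}\phi_{z_0}(n)$. Since $|q^{1/2-iz}|=q^{1/p'}$ and $\phi_{z_0}=\phi_{i\delta_p}$, we have
\[
\|u\|_{\Hp}=\sup_n\|v_n\|_r/\Phi_n .
\]
Lemma~\ref{recurrence}(b), applied to $\Po_{z_0}1$, gives
\begin{equation}\label{Phi}
\Phi_0=1,\qquad\Phi_n=\rho\,\Phi_{n-1}+\kappa_0 .
\end{equation}

Suppose that $u=\Po_zF$ with $F\in\mathcal B^r$. Then $u$ is an eigenfunction, and $|u|\le\Po_{z_0}|F|$. Thus $|v_n|\le V_n$, where $V_n=q^{n/p'}(\Po_{z_0}|F|)_n$. By Lemma~\ref{recurrence}(b),
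\[
V_0=\E_0|F|,\qquad V_n=\rho V_{n-1}+\kappa_0\,\E_n|F| .
\]
Comparing with \eqref{Phi}, we get $\|V_n\|_r\le\Phi_n\|F\|_r$ by induction. Hence $\|u\|_{\Hp}\le\|F\|_r$.

Conversely, suppose that $\Lap u=\gamma(z)u$ and $M=\|u\|_{\Hp}<\infty$. Then $(F_n)$ is a martingale and $\|v_n\|_r\le M\Phi_n$. If $p<2$, then $\rho<1$, and $\Phi_n\to\kappa_0/(1-\rho)$ by \eqref{Phi}. As $\rho\le2^{-2\delta_p}$, Lemma~\ref{average} gives
\begin{equation}\label{lowerp}
\|F_m\|_r\le\frac{|1-\beta|}{1-\rho}\,M\le\frac{1+\rho}{1-\rho}\,M\le\frac M{C_p}.
\end{equation}
If $p=2$, then $\beta=\rho=1$ and $\Phi_n=1+n\kappa$, so Lemma~\ref{average} gives $\|F_m\|_r\le M$.

In either case, Proposition~\ref{riesz} provides a unique $F\in\mathcal B^r$ with $\E_nF=F_n$ for all $n$, and $C_p\|F\|_r\le M$. By Lemma~\ref{recurrence}(b), this is the unique $F\in\mathcal B^r$ with $u=\Po_zF$. This proves the characterization and the lower bound. The inequalities for $F\in L^1(\Omega)$ are included, since $L^1(\Omega)$ embeds isometrically in $\mathcal B^1$.
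\end{proof}

\section{Characterization of the eigenfunctions in \texorpdfstring{$\Hs$}{H(r,*)}}\label{starcase}

For real $z$, the upper bound requires cancellation. We need the following case of Burkholder's inequality, which we prove in full.

\begin{Lemma}\label{transform}
Let $1<r<\infty$, and let $\epsilon_0,\dots,\epsilon_n$ be complex numbers of modulus at most $1$. The operator $T=\sum_{j=0}^n\epsilon_j\Delta_j$ satisfies
\[
\|TF\|_r\le2(r^*-1)\|F\|_r\qquad(F\in L^r(\Omega)).
\]
\end{Lemma}

\begin{proof}
Since $\int(TF)G\,d\nu=\int F(TG)\,d\nu$, duality allows us to assume that $1<r\le2$. Put $A=2/(r-1)=2(r^*-1)$ and
\[
U(a,b)=A|a|^r-\big(|a|^2+|b|^2\big)^{r/2}\qquad(a,b\in\mathbb C).
\]

We claim that $\psi(t)=U(a+th,b+tk)$ is convex on $\mathbb R$ whenever $h,k\in\mathbb C$ and $|k|\le|h|$. We may assume that $h\ne0$. In a real Euclidean space, at any $t$ for which $Y=X+tH\ne0$,
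\[
\frac{d^2}{dt^2}|X+tH|^r=r|Y|^{r-2}|H|^2-r(2-r)|Y|^{r-4}\langle Y,H\rangle^2 .
\]
This quantity lies between $r(r-1)|Y|^{r-2}|H|^2$ and $r|Y|^{r-2}|H|^2$. Use the lower estimate in $\mathbb C$ and the upper estimate in $\mathbb C^2$. In the latter case $|Y|\ge|a+th|$, and the exponent $r-2$ is nonpositive. So wherever $a+th\ne0$,
\[
\psi''(t)\ge r|a+th|^{r-2}\big(2|h|^2-(|h|^2+|k|^2)\big)\ge0 .
\]
At most one value of $t$ is excluded, and $\psi$ is $C^1$ on $\mathbb R$. The claim follows. In particular, $h\mapsto U(a+h,b+\epsilon_jh)$ is convex along every line in $\mathbb C$, hence convex on $\mathbb C$.

Let $f_j=\E_jF$ and $g_j=\sum_{l=0}^j\epsilon_l\Delta_lF$. On each sector $E(x)$ with $|x|=j-1$, the functions $f_{j-1}$ and $g_{j-1}$ are constant, and $\Delta_jF$ has mean zero. By Jensen's inequality on these sectors,
\[
\int U(f_j,g_j)\,d\nu\ge\int U(f_{j-1},g_{j-1})\,d\nu\qquad(1\le j\le n).
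\]
Moreover, $U(f_0,g_0)\ge(A-2^{r/2})|f_0|^r\ge0$ because $A\ge2$. Thus $\int U(f_n,g_n)\,d\nu\ge0$, and so
\[
\|TF\|_r^r=\|g_n\|_r^r\le A\|f_n\|_r^r\le A^r\|F\|_r^r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Now $|\beta|=1$, $\beta\ne1$, and $\|u\|_{\Hs}=\sup_n\|v_n\|_r$. Write $\cc=\cc(z)$. By \eqref{cfunction}, $\kappa=(1-\beta)\cc$.

Suppose that $u=\Po_zF$ with $F\in L^r(\Omega)$. Then $u$ is an eigenfunction and $F_n=\E_nF$. The recurrence \eqref{rec} can be written as
\[
v_n-\cc F_n=\beta(v_{n-1}-\cc F_{n-1})-\cc\beta\,\Delta_nF,\qquad
v_0-\cc F_0=(1-\cc)\Delta_0F .
\]
Iterating it, and using $(1-\cc)/\cc=(1-q\beta)/(q-\beta)$, we obtain
\begin{equation}\label{expansion}
v_n=\cc\bigg(\E_nF+\frac{1-q\beta}{q-\beta}\,\beta^n\Delta_0F-\sum_{j=1}^n\beta^{n-j+1}\Delta_jF\bigg).
\end{equation}
Since $|1-q\beta|=|\bar\beta-q|=|q-\beta|$, each $\Delta_jF$ in the bracket has a coefficient of modulus $1$. By Lemma~\ref{transform},
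\[
\|u\|_{\Hs}\le|\cc|\,\big(1+2(r^*-1)\big)\|F\|_r=(2r^*-1)\,|\cc|\,\|F\|_r .
\]

Conversely, suppose that $\Lap u=\gamma(z)u$ and $u\in\Hs$. Dividing the inequality of Lemma~\ref{average} by $|1-\beta|$, we get
\[
|\cc|\,\|F_m\|_r\le\|u\|_{\Hs}\qquad(m\ge0).
\]
By Proposition~\ref{riesz} and Lemma~\ref{recurrence}, $u=\Po_zF$ for a unique $F\in L^r(\Omega)$, and $|\cc|\,\|F\|_r\le\|u\|_{\Hs}$.
\end{proof}

\begin{Remark}
(1) The converse part of the last proof does not use Lemma~\ref{transform}, and it also holds for $r=1$ and $r=\infty$. So for $z\in\mathbb R\setminus(\tau/2)\mathbb Z$ and every $1\le r\le\infty$, a solution of $\Lap u=\gamma(z)u$ in $\Hs$ equals $\Po_zF$ for some $F\in\mathcal B^r$ with $|\cc(z)|\,\|F\|_r\le\|u\|_{\Hs}$.

(2) If $\alpha\in(\tau/2)\mathbb Z$ in Theorem~\ref{thmA}, then $\beta=\rho$. The first inequality in \eqref{lowerp} then shows that $\Po_z\colon\mathcal B^r\to\Hp$ is an isometry for $p<2$, as it is for $p=2$.
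\end{Remark}

\begin{thebibliography}{99}

\bibitem{BOS} S. Ben Sa\"{\i}d, T. Oshima and N. Shimeno, \emph{Fatou's theorems and Hardy-type spaces for eigenfunctions of the invariant differential operators on symmetric spaces}, Int. Math. Res. Not. (2003), no. 16, 915--931.

\bibitem{BW} K. Bogdan and M. Wi\c{e}cek, \emph{Burkholder inequality by Bregman divergence}, arXiv:2103.06358.

\bibitem{BS} A. Boussejra and H. Sami, \emph{Characterization of the $L^p$-range of the Poisson transform in hyperbolic spaces $B(\mathbb F^n)$}, J. Lie Theory \textbf{12} (2002), 1--14.

\bibitem{B1} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{B2} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12} (1984), 647--702.

\bibitem{BHW} K.-U. Bux, J. Hilgert and T. Weich, \emph{Poisson transforms for trees of bounded degree}, J. Spectr. Theory \textbf{12} (2022), 659--681; arXiv:2104.09353.

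\bibitem{C} P. Cartier, \emph{Fonctions harmoniques sur un arbre}, Symposia Mathematica \textbf{9} (1972), 203--270.

\bibitem{CCS} J. M. Cohen, F. Colonna and D. Singman, \emph{Distributions and measures on the boundary of a tree}, J. Math. Anal. Appl. \textbf{293} (2004), 89--107.

\bibitem{FTP} A. Fig\`a-Talamanca and M. A. Picardello, \emph{Spherical functions and harmonic analysis on free groups}, J. Funct. Anal. \textbf{47} (1982), 281--304.

\bibitem{KP} A. Kor\'anyi and M. A. Picardello, \emph{Boundary behaviour of eigenfunctions of the Laplace operator on trees}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13} (1986), 389--399.

\bibitem{MZ} A. M. Mantero and A. Zappa, \emph{The Poisson transform and representations of a free group}, J. Funct. Anal. \textbf{51} (1983), 372--399.

\bibitem{PW} M. A. Picardello and W. Woess, \emph{Multiple boundary representations of $\lambda$-harmonic functions on trees}, arXiv:1802.06239.

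\bibitem{R} S. K. Rano, \emph{Eigenfunctions of the Laplacian satisfying Hardy-type estimates on homogeneous trees}, arXiv:2311.00623.

\bibitem{S} P. Stein, \emph{On a theorem of M. Riesz}, J. London Math. Soc. \textbf{8} (1933), 242--247.

\end{thebibliography}

\end{document}
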